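# Almost isometric ideals: the structure theorem by a finite-dimensional quotient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abrahamsen, Lima and Nygaard proved that every almost isometric ideal has a Hahn–Banach extension operator for which the full conclusion of the principle of local reflexivity holds. Their proof builds the local operators by an explicit perturbation and then estimates the error. We give a short proof that needs neither this construction nor its estimate. The given almost isometries converge modulo a subspace of finite codimension, and the limit coset contains the required operator. We also give a direct proof of their characterization of Gurariy spaces.

## 1. The theorem and its background

Spaces may be real or complex, and operators are linear. We write $L(E,X)$ for the space of bounded operators from $E$ to $X$, with the operator norm.

A subspace $X$ of a normed space $Y$ is an *almost isometric ideal* (*ai-ideal*) if for every finite-dimensional subspace $E\subset Y$ and every $\varepsilon>0$ there is an operator $T:E\to X$ such that

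$$Te=e\qquad (e\in E\cap X),\tag{1}$$

$$(1+\varepsilon)^{-1}\|e\|\le\|Te\|\le(1+\varepsilon)\|e\|\qquad(e\in E).\tag{2}$$

An operator $\varphi:X^*\to Y^*$ is a *Hahn–Banach extension operator* if $(\varphi f)|_X=f$ and $\|\varphi f\|=\|f\|$ for all $f\in X^*$.

The following is the main structure theorem of Abrahamsen, Lima and Nygaard [2, Theorem 1.4], who state it for a real Banach space $Y$.

**Theorem A.** *Let $X$ be an ai-ideal in a normed space $Y$. There is a Hahn–Banach extension operator $\varphi:X^*\to Y^*$ with the following property. For all finite-dimensional subspaces $E\subset Y$ and $F\subset X^*$ and every $\varepsilon>0$, some operator $T:E\to X$ satisfies (1), (2) and*

$$f(Te)=(\varphi f)(e)\qquad(e\in E,\ f\in F).\tag{3}$$

One $\varphi$ must serve for all $E,F,\varepsilon$, and (1) and (3) must hold exactly.

### Previous work

If the lower bound in (2) is dropped, one obtains the notion of an *ideal*. For ideals, the existence of a Hahn–Banach extension operator is due to Fakhoury [4] and Kalton [7], and the refinement (3) is due to Oja and Põldvere [9]. The lower bound is not preserved by convex combinations of operators, so the usual convexity arguments do not give Theorem A.

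The proof in [2] has four parts.

1. Lindenstrauss's compactness argument, in a product of weak\* compact balls of $X^{**}$, produces $\varphi$ from a net of local almost isometries $T_\alpha$.
2. A biorthogonal system for $F$ is used to build a projection $Q$ of $Y^*$ onto $\varphi(F)$ with $Q^*(Y^{**})\subset X$. A second projection $P$, of $E$ onto $E\cap X$, is chosen.
3. With $i_E:E\to Y$ the inclusion, the operators
$$S_\alpha=i_E+(I_{Y^{**}}-Q^*)(T_\alpha-i_E)(I_E-P)$$
are shown to map into $X$ and to satisfy (1) and (3).
4. The error $\|S_\alpha-T_\alpha\|$ is estimated with a $\delta$-net in the unit sphere of $E$.

Parts 2–4 are modelled on [9, Lemma 1.2], which was inspired by [6]. This is the only proof of Theorem A that I know in the literature. Later papers, such as [1, Theorem 1.4] and [3, Proposition 4.8], quote the theorem from [2], and [1, Lemma 2.2] appeals to the same proof.

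### What is new

The contribution is the proof in Section 2. It keeps the idea of part 1, in scalar form. It replaces parts 2–4 by taking the same limit a second time, in a finite-dimensional quotient. Every operator in the limit coset satisfies (1) and (3), and the definition of the quotient norm supplies one that also satisfies (2).

The proof uses no bidual, biorthogonal system, projection, correction formula or $\delta$-net. It also does not use the Hahn–Banach theorem, local reflexivity, completeness, or any result about ideals. Factoring out a subspace of finite codimension is a familiar device from the proof of Helly's lemma; here it is applied to the operators that satisfy (1).

Section 2 is the whole proof of Theorem A. Section 3 shows that the same proof preserves further linear constraints, and that a nonconstructive step is unavoidable. Section 4 treats the characterization of Gurariy spaces from [2].

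## 2. Proof of Theorem A

We use one standard fact, a form of the Heine–Borel theorem: *a bounded family in a finite-dimensional affine subspace of a normed space converges, along any ultrafilter, to a point of that affine subspace.*

**Step 1: the extension operator.** Consider the pairs $\alpha=(E_\alpha,\varepsilon_\alpha)$, where $E_\alpha\subset Y$ is a finite-dimensional subspace and $0<\varepsilon_\alpha\le1$. Direct them by letting $E_\alpha$ increase and $\varepsilon_\alpha$ decrease. For each $\alpha$, choose $T_\alpha:E_\alpha\to X$ satisfying (1) and (2) for this pair. Let $\mathcal U$ be an ultrafilter containing every tail $\{\alpha:\alpha\ge\alpha_0\}$.

For each $y\in Y$, the vectors $T_\alpha y$ are defined on a tail and have norm at most $2\|y\|$. So we may put

$$(\varphi f)(y)=\lim_{\mathcal U}f(T_\alpha y)\qquad(f\in X^*,\ y\in Y).$$

This expression is linear in $f$ and in $y$. By (2) its modulus is at most $\|f\|\|y\|$, and by (1) it equals $f(y)$ when $y\in X$. Hence $\varphi$ is a Hahn–Banach extension operator.

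**Step 2: the limit coset.** Fix $E$, $F$ and $\varepsilon$, and consider only those $\alpha$ with $E_\alpha\supset E$. The operators satisfying (1) form a closed affine subspace $A$ of $L(E,X)$, which contains every $T_\alpha|_E$. Let $Z=A-A$ be the linear subspace parallel to $A$, and put

$$W=\{S\in Z:\ f(Se)=0\text{ for all }e\in E,\ f\in F\}.$$

Then $W$ is closed and has codimension at most $\dim E\cdot\dim F$ in $Z$. So the image of $A$ in the normed space $L(E,X)/W$ is a finite-dimensional affine subspace. The cosets $T_\alpha|_E+W$ lie in this image and have norm at most $2$. They therefore converge along $\mathcal U$ to a coset $C\subset A$. By the definition of the quotient norm, this means that

$$\lim_{\mathcal U}\operatorname{dist}(T_\alpha|_E,\,C)=0.\tag{4}$$

Every $T\in C$ satisfies (1), since $C\subset A$. Every $T\in C$ also satisfies (3). Indeed, for $e\in E$ and $f\in F$ the bounded linear functional $S\mapsto f(Se)$ is constant on $C$, so (4) gives

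$$f(Te)=\lim_{\mathcal U}f(T_\alpha e)=(\varphi f)(e).$$

Finally, let $\delta=\varepsilon/(2+2\varepsilon)$. By (4) there are $\alpha\ge(E,\delta)$ and $T\in C$ with $\|T-T_\alpha|_E\|<\delta$. For $e\in E$ we get

$$\bigl|\,\|Te\|-\|e\|\,\bigr|\le(\delta+\varepsilon_\alpha)\|e\|\le\frac{\varepsilon}{1+\varepsilon}\,\|e\|,$$

so this $T$ satisfies (2). ∎

## 3. Two complements

### Further constraints are preserved

The derivation of (3) and (4) used only that $A$ is a closed affine subspace containing the operators $T_\alpha|_E$ on a tail. It therefore proves the following statement word for word.

**Proposition.** *Let $T_\alpha$, $\mathcal U$ and $\varphi$ be as in Step 1, and let $E\subset Y$ and $F\subset X^*$ be finite-dimensional subspaces. Let $A\subset L(E,X)$ be any closed affine subspace that contains $T_\alpha|_E$ for all large $\alpha$. Then for every $\delta\in(0,1]$ there are $\alpha\ge(E,\delta)$ and $T\in A$ such that (3) holds and $\|T-T_\alpha|_E\|<\delta$.*

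Here are two applications.

- Let $Y_j\subset Y$ and $X_j\subset X$ be closed subspaces, with $j$ in an arbitrary index set. Suppose the $T_\alpha$ can be chosen with $T_\alpha(E_\alpha\cap Y_j)\subset X_j$ for all $j$. Then in Theorem A we may also require $T(E\cap Y_j)\subset X_j$ for all $j$, by adding these conditions to the definition of $A$. The correction formula in [2] need not preserve such conditions.

- Suppose the $T_\alpha$ can be chosen with $\|e-2T_\alpha e\|\le(1+\varepsilon_\alpha)\|e\|$ for $e\in E_\alpha$. Then $\|e-2Te\|\le(1+3\delta)\|e\|$ for $e\in E$. This gives the version of Theorem A for almost isometric u-ideals that is remarked on in [2, Section 2].

### A generalized limit is unavoidable

The following explicit example shows that the conclusion of Theorem A can encode a generalized limit. This happens even when $X$ is a 1-complemented hyperplane in a separable space.

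Let $Y$ be the real space $\ell_1(\{0,1,2,\dots\})$, with unit vectors $e_n$, coordinate functionals $e_n^*$, and the equivalent norm

$$\|y\|=\|y\|_1+|s(y)|,\qquad s(y)=\sum_{n\ge0}y_n .$$

Let $X=\{y:y_0=0\}$. For $n\ge1$, the operator $P_ny=y+y_0(e_n-e_0)$ is a projection onto $X$, and

$$0\le\|y\|-\|P_ny\|=|y_0|+|y_n|-|y_0+y_n|\le2|y_n|.$$

Since $y_n\to0$ uniformly on the unit ball of each finite-dimensional subspace, $X$ is an ai-ideal in $Y$.

Let $\varphi$ be *any* operator satisfying the conclusion of Theorem A, and put $\mu(f)=(\varphi f)(e_0)$ for $f\in X^*$. Then $\|\mu\|\le\|e_0\|=2$. Identify $X^*$ isomorphically with $\ell_\infty$, so that $s|_X$ is the constant sequence $1$. We claim that $\mu$ extends the limit functional on convergent sequences.

Fix $k\ge1$, and put $a=\mu(e_k^*)$ and $b=\mu(s|_X)$. Apply the conclusion of Theorem A to $E=\operatorname{span}\{e_0,e_k\}$ and $F=\operatorname{span}\{e_k^*,s|_X\}$. By (1), $Te_k=e_k$. By (3), the vector $Te_0$ has $k$th coordinate $a$ and sum $b$. Hence, for all real $t$,

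$$\|T(e_0+te_k)\|-\|Te_0\|=|a+t|+|b+t|-|a|-|b|.$$

The right side does not depend on $\varepsilon$. By (2), the left side tends to $|t|+|1+t|-1$ as $\varepsilon\to0$. These two functions of $t$ are therefore equal, and comparing their points of nondifferentiability gives $\{a,b\}=\{0,1\}$.

If $b=0$, then $\mu(e_k^*)=1$ for every $k$. This is impossible, because $\|e_1^*+e_2^*+e_3^*\|\le1$ and $\|\mu\|\le2$. So $b=1$ and $\mu(e_k^*)=0$ for every $k$, which proves the claim.

If ZF is consistent, then ZF with dependent choice does not prove that the limit functional has a bounded linear extension to $\ell_\infty$ (see [11] and [10, Chapter 29]). Thus every proof of Theorem A needs some nonconstructive step, such as the ultrafilter in Step 1.

The example also shows that one cannot start from an arbitrary Hahn–Banach extension operator. The operator $f\mapsto f\circ P_1$ is one, but it gives $\mu(e_1^*)=1$, so it fails the conclusion of Theorem A.

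## 4. Gurariy spaces

A Banach space $X$ is a *Gurariy space* if it has the following property. Whenever $G\subset H$ are finite-dimensional normed spaces (with $G=\{0\}$ allowed), $u:G\to X$ is an isometric embedding and $\varepsilon>0$, the operator $u$ extends to an operator $H\to X$ satisfying (2) on $H$.

**Theorem B** ([2, Theorem 4.3]). *A Banach space $X$ is a Gurariy space if and only if it is an ai-ideal in every Banach space containing it.*

The proof in [2] relies on the theorem that every Banach space embeds isometrically into a Gurariy space [5, Theorem 3.6]. The transfinite theory in [8] likewise takes an embedding theorem from [5] as an input. For Theorem B, a single amalgamation suffices. The amalgamation is the classical pushout (see [5]), and I claim no novelty for that construction.

*Proof.* Suppose $X$ is a Gurariy space, $Y\supset X$, and $E\subset Y$ is finite-dimensional. Apply the definition with $G=E\cap X$, $H=E$ and $u$ the inclusion. The resulting extension satisfies (1) and (2).

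Conversely, suppose $X$ is an ai-ideal in every Banach space containing it, and let $G\subset H$, $u$ and $\varepsilon$ be given. The subspace $N=\{(ug,-g):g\in G\}$ of $X\oplus_1H$ is finite-dimensional, so $Y=(X\oplus_1H)/N$ is a Banach space. Define

$$i(x)=(x,0)+N,\qquad j(h)=(0,h)+N.$$

For $x\in X$, $h\in H$ and $g\in G$, the identity $\|ug\|=\|g\|$ gives

$$\|x+ug\|+\|g\|\ge\|x\|,\qquad\|ug\|+\|h-g\|\ge\|h\|,$$

with equality when $g=0$. So $i$ and $j$ are isometric embeddings. Identify $X$ with $i(X)$; then $jg=ug$ for $g\in G$.

By hypothesis there is $T:j(H)\to X$ satisfying (1) and (2) with $E=j(H)$. Since $j(G)\subset E\cap X$, the operator $Tj:H\to X$ extends $u$. It satisfies (2) because $j$ is isometric. ∎

## References

[1] T. A. Abrahamsen, *Linear extensions, almost isometries, and diameter two*, Extracta Math. 30 (2015), 135–151. Numbering as in arXiv:1411.0425.

[2] T. A. Abrahamsen, V. Lima and O. Nygaard, *Almost isometric ideals in Banach spaces*, Glasgow Math. J. 56 (2014), 395–407; arXiv:1206.3539.

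[3] S. Basu, P. P. Behera, D. Gothwal and S. Seal, *Semi denting points and related notions in Banach spaces*, arXiv:2602.12699 (2026).

[4] H. Fakhoury, *Sélections linéaires associées au théorème de Hahn–Banach*, J. Funct. Anal. 11 (1972), 436–452.

[5] J. Garbulińska and W. Kubiś, *Remarks on Gurariĭ spaces*, Extracta Math. 26 (2011), 235–269.

[6] W. B. Johnson, H. P. Rosenthal and M. Zippin, *On bases, finite dimensional decompositions and weaker structures in Banach spaces*, Israel J. Math. 9 (1971), 488–506.

[7] N. J. Kalton, *Locally complemented subspaces and $\mathcal L_p$-spaces for $0<p<1$*, Math. Nachr. 115 (1984), 71–97.

[8] E. Martínez Vañó and A. Rueda Zoca, *Transfinite (almost isometric) ideals in Banach spaces*, arXiv:2505.04178 (2025).

[9] E. Oja and M. Põldvere, *Principle of local reflexivity revisited*, Proc. Amer. Math. Soc. 135 (2007), 1081–1088.

[10] E. Schechter, *Handbook of Analysis and Its Foundations*, Academic Press, 1997.

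[11] S. Shelah, *Can you take Solovay's inaccessible away?*, Israel J. Math. 48 (1984), 1–47.
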